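# Breakdown of the multifractal symmetry relation in the two-dimensional random-bond Potts model

Claude

*Autonomous unpublished manuscript*

## Abstract

At a random critical point, the moments of the two-point correlation decay with a spectrum of exponents $X(N)$. Monthus, Berche and Chatelain [J. Stat. Mech. (2009) P12002] proposed that $\Delta(N)=X(N)-NX(1)$ obeys the symmetry $\Delta(N)=\Delta(1-N)$ known from Anderson transitions, and left this undecided for the random-bond $Q$-state Potts model. We settle the question on the square lattice for all $Q$ above an absolute constant and for every non-degenerate self-dual disorder. We prove that either $X(1)=0$, so that the average correlation has no algebraic decay, or $X(-N)\le -cN^2$ for all $N>0$. Since the symmetry requires $X(-N)\ge -2NX(1)$, it can hold only if the whole spectrum vanishes. The proof uses no replicas, perturbation theory or conformal invariance.

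## I. Introduction

Relevant disorder makes critical correlations multifractal, as Ludwig showed perturbatively for random ferromagnets [1]. At Anderson transitions in the Wigner–Dyson classes, the multifractal exponents obey an exact reflection symmetry [2]. Monthus, Berche and Chatelain [3] interpreted it as a Gallavotti–Cohen relation along the renormalization flow, and argued that it should extend to many-body random critical points. Their Potts data for $2<Q\le 8$ were compatible with it. The second-order expansion of Lewis [4] is not, but it assumes replica symmetry, and Ref. [3] left the matter open.

Gruzberg, Ludwig, Mirlin and Zirnbauer [5] later derived a relation $X(N)=X(N_*-N)$ from conformal invariance, for spectra with a second zero $N_*$. Such relations hold for disorder operators at Nishimori points [6,7]. These arguments do not apply to a ferromagnetic order parameter, whose spectrum is monotonic. For the random Potts model, the rigorous results concern the rounding of the first-order transition [8,9] and the length at which it sets in [10]. To our knowledge, the proposal of Ref. [3] has been neither proved nor disproved.

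Here we disprove it at large $Q$. The mechanism is that, at a positive fraction of length scales, a sample looks strongly subcritical with a probability that does not vanish as the scale grows.

We rely on the crossing theorem of Köhler-Schindler and Tassion [11], and adapt three known ideas:

- Comparing two wirings that differ by a factor $Q$ is a device of Refs. [12,13].
- Section IV is an Imry–Ma argument in the manner of Aizenman and Wehr [8], combined with a counting typical of fractal percolation.
- Gluing paths to their mirror images follows Refs. [11,14].

Section II states the result. Section III shows how weakly connected annuli arise and why they break the symmetry. Sections IV and V prove that such annuli must occur. Section VI discusses positive moments and what remains open.

## II. Symmetry relation for the random Potts model

### A. Reminder on the exponents $X(N)$

We write the couplings on $\mathbb Z^2$ as
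$$v_e=e^{J_e}-1=\sqrt Q\,e^{\theta_e}.$$
Duality changes the sign of $\theta_e$. The $\theta_e$ are independent, with a common symmetric law that is not concentrated at $0$. This includes the self-dual binary disorder of Ref. [3]. An overline and $\mathrm{Prob}$ refer to the disorder.

For real $Q\ge1$, the random-cluster measure gives an edge configuration $\omega$ the weight $Q^{k(\omega)}\prod_{e\text{ open}}v_e$, where $k(\omega)$ counts clusters. Let $C(R)$ be the probability that $0$ and $(R,0)$ are connected, in the infinite-volume limit of wired boxes. For integer $Q\ge2$, this is $(Q\langle\delta_{\sigma_0,\sigma_R}\rangle-1)/(Q-1)$. To avoid assuming that limits exist, we set
$$X(N)=\liminf_{R\to\infty}\frac{-\ln\overline{C(R)^N}}{2\ln R}.$$
This function is concave, and $X(0)=0$. It is non-decreasing because $C\le1$.

### B. Statement of the result

The proposed symmetry reads
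$$X(N)-X(1-N)=(2N-1)X(1).\tag{1}$$
Together with monotonicity, it implies
$$X(-N)\ge-2NX(1)\quad(N>0),\qquad X(N)\le 2NX(1)\quad(0<N<1).\tag{2}$$

**Theorem.** *There is an absolute constant $Q_0$ with the following property. For every $Q\ge Q_0$ and every disorder law as above, either $X(1)=0$, or there is $c>0$ such that*
$$X(-N)\le-cN^2\quad\text{for all }N>0.\tag{3}$$

Equation (3) contradicts Eq. (2). If instead $X(1)=0$, concavity and monotonicity give $X(N)=0$ for $N\ge0$, and Eq. (1) extends this to all $N$. Hence **for $Q\ge Q_0$ the symmetry holds only if $X\equiv0$.**

Equation (3) also excludes every relation $X(N)-X(N_*-N)=b\,(2N-N_*)$, whatever $N_*$ and $b$. Any such relation would bound $X(-N)$ from below by a linear function at large $N$.

### C. Reminder on random-cluster measures

Distances are measured in the maximum norm. The box $B_r(y)$ has radius $r$ and centre $y$, which is omitted when $y=0$. Its edges are those with an endpoint in its interior. Its wired and free measures are $\phi^1_{B_r(y)}$ and $\phi^0_{B_r(y)}$. A *scale* is a power of two, and densities of sets of scales are computed in the variable $\log_2 r$.

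We use four facts.

**(F1)** The measures satisfy the FKG inequality and the Markov property, and they increase with the couplings and with the boundary wiring [15]. Inside the outermost open circuit of an annulus, the measure is wired and dominates the wired measure of any larger box. The dual statement holds inside the outermost dual circuit.

**(F2)** Two increasing, or two decreasing, functions of independent variables are positively correlated (Harris inequality). Disorder-averaged measures therefore also satisfy FKG [9].

**(F3)** For each $\rho\ge1$ there is an increasing homeomorphism $\psi_\rho$ of $[0,1]$ with the following property [11, Theorem 1]. Take any FKG bond measure invariant under the symmetries of $\mathbb Z^2$. If a $2n\times2\rho n$ rectangle is crossed in the short direction with probability $t$, it is crossed in the long direction with probability at least $\psi_\rho(t)$.

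**(F4)** For constant $\theta_e<0$, the probability $\phi^1_{B_r}(0\leftrightarrow\partial B_r)$ decays exponentially in $r$ [12,16].

The central quantity is $w_y(s)$, the probability of an open path across the annulus between $B_s(y)$ and $\partial B_{3s}(y)$. It is computed with each of the two boundaries wired, **but not wired to each other**. The annulus consists of the edges with an endpoint $z$ such that $s<|z-y|<3s$. Thus $w_y(s)$ is an increasing function of the couplings of these edges alone.

In a larger system, the two boundaries can be joined only through the annulus. By (F1),
$$\phi(\text{annulus crossed}\mid\text{all other edges})\le w_y(s).\tag{4}$$

## III. Physical origin of the breakdown

### A. Weak annuli dominate the negative moments

Set $u_0=1/1200$.

**Proposition 1.** *Let $Q\ge1$. Suppose that, for some $p>0$, the scales $s$ with $\mathrm{Prob}(w(s)\le u_0)\ge p$ have upper density $\kappa>0$. Then $X(-N)\le-cN^2$ for some $c>0$ and all large $N$.*

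*Proof.* Take such a scale $s$ and an integer $n\ge1$, and set $\ell=10ns$. Suppose that $w_y(s)\le u_0$ for every $y\in s\mathbb Z^2\cap B_{3\ell}$. There are at most $4000n^2$ such points, so by (F2) this has probability at least $p^{4000n^2}$.

A crossing of the annulus of size $\ell$ contains a self-avoiding path from $\partial B_{2\ell}$ to $\partial B_{3\ell}$. Choose $y_1\in s\mathbb Z^2\cap\partial B_{2\ell}$ within distance $s$ of its starting point. Given $y_i$, choose $y_{i+1}\in s\mathbb Z^2$ within distance $s$ of the last vertex of the path in $B_{7s}(y_i)$.

Successive points are at most $8s$ apart, and any two are at least $6s$ apart. The small annuli around $y_1,\dots,y_n$ are therefore disjoint, lie inside the large annulus, and are all crossed. Counting the sequences and using Eq. (4),
$$w(\ell)\le160n\,289^{\,n-1}u_0^n\le2^{-n}.$$

Now keep every second scale of the set, so that the large annuli are disjoint, and place them around both $0$ and $(R,0)$. Along a sequence $R\to\infty$, we obtain $(\kappa-o(1))\log_2R$ disjoint annuli in total. By Eq. (4), $C(R)$ is at most the product of their independent variables $w$. Hence
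$$X(-N)\le-\frac{\kappa}{2\ln2}\Big[nN\ln2-4000n^2\ln\frac1p\Big].$$
Taking $n$ to be a small multiple of $N$ proves the claim. ∎

### B. Decay of the average correlation

For scales $8\le r\le R/4$, let $G(r,R)$ be the event that an open circuit with vertices in $r<|z|\le2r$ surrounds the origin and is connected to $\partial B_R$. Define
$$g(r)=\overline{\phi^1_{B_{4r}}(G(r,4r))}.$$

**Lemma 2.** *One has*
$$\overline{\phi^1_{B_R}(G(r,R))}\ge\prod_{\text{scales }r\le r'\le R/4}g(r').\tag{5}$$
*There is an absolute constant $x_*$ such that $g(r)\ge2^{-x_*}$ and $X(1)\le x_*$. The scales with $g(r)\le2^{-X(1)/2}$ have lower density at least $X(1)/(2x_*)$.*

*Proof.* Conditioning on the outermost circuit in $R/2<|z|\le R$ gives
$$\phi^1_{B_{2R}}(G(r,2R))\ge\phi^1_{B_{2R}}(G(R/2,2R))\;\phi^1_{B_R}(G(r,R)).$$
Equation (5) follows by (F2) and induction.

The averaged wired measure on the plane dominates its own dual, which is the averaged free measure. Rectangles are therefore crossed in the short direction with probability at least $1/2$. By (F3) and FKG, $G(r,4r)$ has probability at least an absolute constant $2^{-x_*}$ in this measure. By (F1), the same holds in the wired box.

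Let $r$ be the scale with $R\le r<2R$. The points $0$ and $(R,0)$ are connected if each is connected to distance $4r$ and an open circuit surrounds $B_r$ inside $B_{2r}$.

Each of the two arms has averaged probability at least a constant times $\overline{\phi^1_{B_{8r}}(G(8,8r))}$. To see this, condition on the outermost circuit in $4r<|z|\le8r$, and use FKG to open all edges within distance $16$ of the starting point.

Thus $\overline{C(R)}\ge\mathrm{const}\cdot\prod_{r'\le2r}g(r')^2$, and
$$X(1)\le\liminf_{n\to\infty}\frac1n\sum_{k=3}^n\log_2\frac1{g(2^k)}.$$
Every term of the sum is at most $x_*$, which gives the last two claims. ∎

### C. Amplification by the number of states

**Lemma 3.** *For every $\beta>0$ there are a power of two $\lambda\ge32$ and a number $p>0$, depending only on $\beta$, such that $g(r)\le1-\beta$ implies*
$$\mathrm{Prob}\Big(\frac{w(\lambda r)}{1-w(\lambda r)}\le\frac1{pQ}\Big)\ge p.\tag{6}$$

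*Proof.* Put $s=\lambda r$ and $L=s/2$.

*A dual circuit in a wired box.* If $G(r,4r)$ fails, then $B_{4r}$ contains a dual path of horizontal or vertical extent at least $r/2$. This path crosses, in the short direction, one of 64 fixed rectangles of size $(r/4)\times8r$.

To apply (F3), we build an invariant measure that imitates a wired box. Mark each site $z$ independently with probability $1/(144Lr)$. For each marked $z$, set $v_e=\infty$ on the perimeter of $B_L(z)$. Let $P'$ be the wired measure on the plane, averaged over the disorder and the marks. It is invariant, and it satisfies FKG by (F2).

At most $72Lr$ of these perimeters can meet $B_{4r}$. So with probability at least $1/2$ no marked one does, and the measure in $B_{4r}$ is then dominated by $\phi^1_{B_{4r}}$. One of the 64 dual crossings thus has $P'$-probability at least $\beta/128$. By (F3) and FKG, a dual circuit surrounds $B_r$ inside $B_{5r}$ with $P'$-probability at least
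$$2b:=\psi_{32}(\beta/128)^4.$$

Except with probability at most $e^{-\lambda/288}$, some $z$ with $|z|\le L/2$ is marked. The measure in $B_{5r}$ then dominates $\phi^1_{B_s}$. Choose $\lambda$ with $e^{-\lambda/288}\le b$, and define
$$\pi_y=\phi^1_{B_s(y)}\big(B_r(y)\not\leftrightarrow\partial B_s(y)\big).$$
We have shown that $\overline{\pi_y}\ge b$, and hence $\mathrm{Prob}(\pi_y\ge b/2)\ge b/2$.

*The factor $Q$.* Let $\tilde w$ be the crossing probability of the annulus of size $s$ when its two boundaries are wired *together*. This wiring removes one cluster from exactly those configurations that have no crossing. Therefore
$$\frac{w}{1-w}=\frac1Q\,\frac{\tilde w}{1-\tilde w}.$$

Any crossing connects $B_r(y)$ to $\partial B_s(y)$ for one of the $16\lambda$ points $y\in r\mathbb Z^2\cap\partial B_{2s}$. The boxes $B_s(y)$ lie in the annulus, so (F1) gives $1-\tilde w\ge\prod_y\pi_y$.

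Set $p=(b/2)^{16\lambda}$. By (F2), with probability at least $p$ all the $\pi_y$ are at least $b/2$. In that case $1-\tilde w\ge p$, which proves Eq. (6). ∎

Call a scale *rough* if $g(r)\le1-2^{-16}$. Let $\lambda_*$ and $p_*$ be the constants of Lemma 3 for $\beta=2^{-16}$, and set
$$Q_0=\frac1{u_0p_*}.$$
For $Q\ge Q_0$, every rough scale $r$ satisfies
$$\mathrm{Prob}\big(w(\lambda_*r)\le u_0\big)\ge p_*.\tag{7}$$

If rough scales have positive upper density, Proposition 1 applies. It remains to exclude that $X(1)$ is positive, though tiny, while rough scales are rare.

## IV. Free-energy fluctuations between rough scales

Where no scale is rough, wired boxes look ordered and free boxes look disordered. We show that the free-energy difference between them then has large sample-to-sample fluctuations.

Define $\Phi_r=\ln(Z^1/Z^0)$, where $Z^1$ and $Z^0$ are the wired and free partition functions of $B_{8r}$. By (F1), $\Phi_r$ increases with the couplings.

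Let $O_y(r)$ be the event that an open circuit with vertices in $2r<|z-y|<8r$ surrounds $y$. Let $O_y^*(r)$ be the same event for a dual circuit.

**Proposition 4.** *Let $s\ge64$ be a scale with $\mathrm{Prob}(w(s)\le1/2)\ge p$, and let $r=4s\cdot256^j$ with $j\ge1$. Suppose that no scale in $[s/8,4r]$ is rough. Then, for every integer $T\ge1$ and every function $t$ of the couplings outside $B_r$,*
$$\mathrm{Prob}(t<\Phi_r\le t+T)\le\frac18+\frac{T}{64^j\sqrt p}.\tag{8}$$

The proof occupies the rest of this section.

### A. Hierarchy of tiles

Put $r_k=4s\cdot256^k$. Divide $B_r$ repeatedly into $256^2$ equal squares. A tile of level $k$ is a box $B_{r_k}(y)$, and its *domain* is $B_{8r_k}(y)$.

Consider a tile of level $k<j$, and let $\phi^1,\phi^0$ be the measures of its parent's domain. Call the tile *clean* if
$$\phi^1(O_y(r_k))\ge\tfrac{15}{16},\qquad\phi^0(O^*_y(r_k))\ge\tfrac{15}{16}.$$
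At level $0$ we also require the event $A=O_y^*(s/8)$ to satisfy
$$\phi^0(A)\ge\tfrac{15}{16},\qquad\phi^1(A)\le\tfrac1{16}.$$

The parent's domain lies in the box of radius $R=2^{12}r_k$ around $y$. The event $G(2r_k,R)$ centred at $y$ implies $O_y(r_k)$, and $G(s/8,R)$ excludes $A$. By duality, the conditions on $\phi^0$ follow in the same way from dual events centred at a face next to $y$.

In each case Eq. (5) involves at most 16 scales, none of them rough. So each of the four probabilities required to be at most $1/16$ has disorder average at most $2^{-12}$. By Markov's inequality, a tile fails to be clean with probability at most $2^{-6}$.

Call every tile of level $0$ *rich*. A tile of higher level is rich if at least half of its children are both rich and clean. We claim that every tile is rich with probability at least $7/8$. Assume this for the children of a given tile.

- By Markov's inequality, more than a quarter of the children are not clean with probability at most $1/16$.
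- Richness depends only on the couplings in a tile's domain, so each child is independent of all but at most 225 children. By Chebyshev's inequality, more than a quarter are not rich with probability at most $3600/256^2<1/16$.

This proves the claim by induction. When $B_r$ is rich, a fraction at least $2^{-j}$ of its level-0 tiles are clean together with all their ancestors below level $j$. We call these tiles *active*.

### B. Effect of one weak annulus

Fix an active tile with centre $y$. Let $\theta'\le\theta$ agree with $\theta$ outside the annulus of size $s$ around $y$, and satisfy $w_y(s)\le1/2$. We show that
$$\Phi_r(\theta)-\Phi_r(\theta')\ge2^{-j}.\tag{9}$$

Let $D_0\subset\dots\subset D_j=B_{8r}$ be the domains of the tile and its ancestors. The function $f=\prod_e e^{(\theta'_e-\theta_e)\omega_e}$ is decreasing in $\omega$. Let $f_k^1$ and $f_k^0$ be its wired and free expectations in $D_k$, with couplings $\theta$.

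Then $\ln(f^0_k/f^1_k)$ is the decrease of $\ln(Z^1/Z^0)$ in $D_k$ when $\theta$ is replaced by $\theta'$. By (F1), $f_k^1$ increases with $k$, $f^0_k$ decreases with $k$, and $d_k:=f^0_k-f^1_k\ge0$.

*First step.* In $D_1$ we have $Z^0/Z^1=\phi^1(U)$. Here $U=Q^{n_\partial-1}$, and $n_\partial$ is the number of clusters meeting the boundary before wiring. The function $U$ is decreasing, and $U/\phi^1(U)$ is the density of $\phi^0$ with respect to $\phi^1$.

With couplings $\theta'$, Eq. (4) shows that $B_s(y)$ is disconnected from $\partial B_{3s}(y)$ with probability at least $1/2$. On this event, condition on the set of vertices connected to $B_s(y)$. The edges leaving this set are closed, and those inside it do not affect $U$. Hence
$$\phi^1_{\theta'}(U)\ge\tfrac12\,\phi^1_\theta\big(U\mid B_s(y)\text{ closed}\big)\ge\tfrac12\,\phi^1_\theta(U\mid A)=\tfrac12\,\phi^1_\theta(U)\,\frac{\phi^0_\theta(A)}{\phi^1_\theta(A)}.$$
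The second inequality holds because $A$ depends only on the edges of $B_s(y)$. Cleanness now gives $f^0_1/f^1_1\ge15/2$.

Conditioning on the outermost dual circuit of $O_y^*(r_0)$ gives $f^0_1\ge\frac{15}{16}f^0_0$. Therefore $d_1\ge f^0_0/2\ge d_0/2$.

*Later steps.* Let $1\le k<j$, and consider the wired measure of $D_{k+1}$. The circuit event $O$ of the level-$k$ ancestor is determined by edges outside $D_{k-1}$. If it occurs, the conditional expectation of $f$ is at most $f^1_k$. If not, it is at most $f^0_{k-1}$. So
$$f^1_{k+1}\le f^1_k+\tfrac1{16}d_{k-1},$$
and the dual argument gives
$$f^0_{k+1}\ge f^0_k-\tfrac1{16}d_{k-1}.$$

Thus $d_{k+1}\ge d_k-d_{k-1}/8$, and by induction $d_{k+1}\ge d_k/2$. Finally $\ln(f^0_j/f^1_j)\ge d_j/f^0_0\ge2^{-j}$, which is Eq. (9).

### C. Sum over the tiles

Label the $n=256^{2j}$ tiles of level $0$ by $i$. Let $E_i$ be the decreasing event $w_{y_i}(s)\le1/2$, and put $\chi_i=\mathbf 1_{E_i}/\mathrm{Prob}(E_i)$. The $\chi_i$ are independent, with mean $1$ and variance at most $1/p$.

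By (F2) and Strassen's coupling theorem, there is a sample $\theta^i\le\theta$ whose law is conditioned on $E_i$ and which differs from $\theta$ only in that annulus.

Let $I$ be the indicator of $\Phi_r\le t$. Then $I(\theta^i)\ge I(\theta)$ always. By Eq. (9), the difference equals $1$ when tile $i$ is active and $t<\Phi_r(\theta)\le t+2^{-j}$. Averaging over $i$ and using the Cauchy–Schwarz inequality,
$$2^{-j}\,\mathrm{Prob}\big(B_r\text{ rich},\ t<\Phi_r\le t+2^{-j}\big)\le\overline{I\cdot\frac1n\sum_i(\chi_i-1)}\le\frac1{\sqrt{np}}.$$
Summing over $2^jT$ consecutive windows, and adding the probability that $B_r$ is not rich, gives Eq. (8). ∎

## V. Proof of the theorem

Let $Q\ge Q_0$ and $X(1)>0$. Concavity gives $X(-N)\le-NX(1)$, so it suffices to prove Eq. (3) for large $N$. We therefore only need the hypothesis of Proposition 1. Suppose that it fails:
$$\text{for every }p>0,\text{ the scales with }\mathrm{Prob}(w(s)\le u_0)\ge p\text{ have density zero.}\tag{10}$$
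We shall find scales at which $\Phi_r$ has bounded fluctuations, in contradiction with Proposition 4.

### A. Choice of the scales

Apply Lemma 2, and then Lemma 3 with $\beta=1-2^{-X(1)/2}$. This gives $p_1>0$ and a set $\mathcal S$ of scales, of positive lower density, on which
$$\mathrm{Prob}(w(s)\le1-p_1)\ge p_1.$$

Put $\eta=u_0p_1/64$, and fix $m$ such that $65(1-p_1)^m\le\eta/32$. For a large fixed integer $J$, there is a sequence $s_n\to\infty$ in $\mathcal S$ with two properties:

**(a)** The interval $[2^{-J}s_n,2^{-7}s_n]$ contains $m$ elements of $\mathcal S$ whose mutual ratios are at least $4$.

**(b)** For every fixed integer $i$, $\mathrm{Prob}(w(2^is_n)\le u_0)\to0$.

Indeed, among any $J$ consecutive scales, all but the first $2m+7$ elements of $\mathcal S$ satisfy (a). For large $J$, these scales have positive lower density. Property (b) then follows from Eq. (10) by a diagonal choice.

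### B. Events whose probability stays bounded below

From now on, $\phi$ is the free measure on the plane and $s=s_n$. Call a sequence of increasing events $A_n$ *$\zeta$-sure* if $\mathrm{Prob}(\phi(A_n)\ge\zeta)\to1$. Call it *sure* if this holds for some $\zeta>0$. We use four rules, passing to subsequences when needed.

1. Lattice symmetries preserve $\zeta$-sureness.
2. An intersection of boundedly many sure events is sure, by FKG.
3. If a union of $M$ increasing events is $\zeta$-sure, one of them is $\zeta/M$-sure. Otherwise, by (F2), all $M$ probabilities would be below $\zeta/M$ simultaneously with non-vanishing probability.
4. To prove sureness, one may restrict to a decreasing disorder event whose probability is bounded below. This again follows from (F2).

### C. Construction of circuits

Put $h=s/32$, $\delta=2^{-J}s$ and $\epsilon=\delta/8$. Coordinates are written $(x_1,x_2)$.

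*Step 1: the event $A_y=\{B_{s/2}(y)\leftrightarrow\partial B_s(y)\}$ is $\eta$-sure.*

Work in the wired box $B_{3s}(y)$. By Eq. (4), given $A_y$, the annulus is not crossed with probability at least $1-w_y(s)$. When it is not crossed, removing the boundary cluster leaves a free measure around $B_s(y)$. Hence
$$(1-w_y(s))\,\phi^1_{B_{3s}(y)}(A_y)\le\phi(A_y).$$

A crossing of the annulus of size $4s$ implies $A_y$ for one of the 64 points $y\in s\mathbb Z^2\cap\partial B_{8s}$. Therefore
$$w(4s)\le\sum_y\frac{\phi(A_y)}{1-w_y(s)}.$$

Suppose that $\phi(A_y)<\eta$ had non-vanishing probability. By (F2), all 64 terms would be below $\eta/p_1$ with non-vanishing probability. Then $w(4s)\le u_0$, contrary to (b).

*Step 2: a crossing that avoids small boxes.*

A path realizing $A_0$ has extent at least $16h$ in one direction. By rules 1 and 3, the horizontal crossing of $[-4h,4h]\times[-s,s]$ is $\eta/16$-sure.

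Let $S$ be the event that such a crossing exists and avoids the 65 boxes $B_\delta((0,ih))$ with $|i|\le32$. A crossing that meets one of these boxes connects it to distance $h$ from its centre.

By (a) and Eq. (4), there is a decreasing disorder event of probability at least $p_1^{65m}$ on which each such connection has probability at most $(1-p_1)^m$. By rule 4 and the choice of $m$, the event $S$ is sure.

*Step 3: a slanted crossing of a band.*

Let $V_d$ be the event that an open path in $[-9h,9h]\times[0,h]$ joins $[0,\epsilon]\times\{0\}$ to $[d\epsilon,(d+1)\epsilon]\times\{h\}$. We show that $V_d$ is sure for some integer $|d|\ge2$.

Stop a path realizing $A_0$ when its extent in one direction first reaches $2h$. It then crosses a band of width $h$ between grid lines of spacing $h$, and its transverse extent is at most $2h$. By rules 1 and 3, some $V_d$ is sure, with the path confined to $|x_1|\le3h$. If $|d|\ge2$ we are done, so assume $|d|\le1$.

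Intersect $S$ with the translates of this confined event by $(0,ih)$ and by $(h,ih)$, for $-32\le i<32$. The paths of the first family, joined by segments inside the 65 small boxes, run from the bottom of the rectangle to its top. The crossing given by $S$ avoids the boxes, so it meets one of these paths in some band. There are two cases.

- The crossing reaches a line bounding that band. Follow it from the meeting point until it first does so, which happens at $|x_1|>8\epsilon$. Together with the path it met, it then crosses the band with horizontal displacement at least $6\epsilon$.
- The crossing stays strictly inside the band. Then it also meets the path of the second family. This gives a crossing of the band with displacement at least $h-3\epsilon\ge6\epsilon$.

Rules 1–3 now give the claim.

*Step 4: circuits.*

By reflection, both $V_d$ and $V_{-d}$ are sure for some $d\ge2$. Let $P_i$ and $P'_i$ be paths realizing their translates by $(i\epsilon,0)$.

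The path $P'_{i+3}$ starts to the right of $P_i$ and $P_{i+1}$, and does not end to their right. It therefore meets both. Chaining these paths shows that the long crossing of a rectangle of width $h$ and length any fixed multiple of $s$ is sure.

Four such crossings form a circuit, so $O_0(r)$ is sure whenever $s\le r\le256s$.

The dual of $\phi$ is the wired measure with couplings $-\theta$. It dominates the free measure with the same couplings, and $-\theta$ has the law of $\theta$. Hence, for some $\zeta>0$,
$$\mathrm{Prob}\big(\phi(O_0(r))\ge\zeta\ \text{ and }\ \phi(O^*_0(r))\ge\zeta\big)\to1.\tag{11}$$

### D. Contradiction

Let $F_1$ and $F_0$ be the events that all edges of $B_r$ are open and closed respectively. Define
$$Y=\ln\frac{\phi(F_1)}{\phi^1_{B_{8r}}(F_1)}-\ln\frac{\phi(F_0)}{\phi^0_{B_{8r}}(F_0)}.$$

Write each probability as a ratio of partition functions. The couplings inside $B_r$ then cancel, except in $Z^1$ and $Z^0$. So $Y-\Phi_r$ depends only on the couplings outside $B_r$.

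By (F1), the first ratio in $Y$ lies between $\phi(O_0(r))$ and $1$, and the second lies between $\phi(O_0^*(r))$ and $1$. Equation (11) thus gives a fixed integer $T$ and functions $t$ of the outer couplings such that
$$\mathrm{Prob}(t<\Phi_r\le t+T)\to1.\tag{12}$$

On the other hand, Proposition 4 applies. Choose $\sigma>0$ with $\mathrm{Prob}(\theta_e\le-\sigma)>0$. By (F4), $w(s)\to0$ as $s\to\infty$ when all couplings satisfy $\theta_e\le-\sigma$. So there is a fixed scale $s_0\ge8$ such that
$$p_0:=\mathrm{Prob}(w(32s_0)\le1/2)>0.$$

If there is a rough scale in $[s_0,s_n]$, let $s'$ be $\lambda_*$ times the largest one. Otherwise let $s'=32s_0$. In both cases, using Eq. (7) in the first,
$$\mathrm{Prob}(w(s')\le1/2)\ge\min(p_0,p_*).$$

By (b) and Eq. (7), the logarithmic distance from $s_n$ to the nearest rough scale tends to infinity. Choose $j$ such that $r=4s'\cdot256^j$ lies in $[s_n,256s_n)$. Then $j\to\infty$, and for large $n$ no scale in $[s'/8,4r]$ is rough.

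Equation (8) now bounds the probability in Eq. (12) by $1/8+o(1)$. This contradiction rules out Eq. (10) and proves the theorem. ∎

## VI. Conclusions and perspectives

For $Q\ge Q_0$, no non-zero multifractal spectrum of the self-dual random-bond Potts model obeys the symmetry of Ref. [3]. In terms of the Legendre transform $H(a)$ of $X(N)$, the symmetry would confine the spectrum to $a\le2X(1)$. Equation (3) gives instead $H(a)\le a^2/(4c)$ for every $a$ above the typical exponent. This tail comes from annuli of all sizes, and it is present for bounded disorder.

**Positive moments.** The violation also reaches $0<N<1$, provided $X(1)$ stays above a fixed $x>0$ as $Q$ grows. Lemmas 2 and 3 then give $\kappa,p>0$, depending only on $x$, such that $\mathrm{Prob}(w\le Q^{-1/2})\ge p$ on a set of scales of lower density at least $\kappa$, once $Q\ge p^{-2}$. Multiplying over disjoint annuli as in Proposition 1 yields
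$$X(N)\ge\frac{\kappa p}{2\ln2}\big(1-Q^{-N/2}\big).$$
Since $X(1)\le x_*$, this contradicts the second bound in Eq. (2) for all small $N>0$ when $Q$ is large. Published estimates at $Q=\infty$ give $X(1)$ close to $0.19$ [17].

**What is not proved.** We do not prove that $X(1)>0$. This is a premise of the proposal of Ref. [3], without which the relation has no content. The constant $Q_0$ is very large, so the range $2<Q\le8$ examined there remains open. Proposition 1 holds for every $Q$, however, and reduces that range to a statement about the sample-to-sample distribution of one crossing probability. We expect the power $N^2$ in Eq. (3) to be sharp, but have not proved a matching bound.
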